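\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sY}{\mathcal Y}
\newcommand{\pio}{\pi_0^{\A^1}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
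\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Morel's conjecture for ruled surfaces: a short proof and an exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Balwe and Sawant states that the sheaf of $\A^1$-connected
components of a smooth projective birationally ruled surface over an
algebraically closed field of characteristic $0$ is $\A^1$-invariant. We show
that this statement is false, and give a short proof of it in every case in
which it is true. It fails precisely when the base curve has positive genus and
some fiber of the ruling has exactly two irreducible components. The arguments
work in any characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sH(k)$ be the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV}
over a field $k$. The sheaf $\pio(\mathcal X)$ of \emph{$\A^1$-connected
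components} of a space $\mathcal X$ is obtained by sheafifying
$V\mapsto\Hom_{\sH(k)}(V,\mathcal X)$ in the Nisnevich topology. Over a perfect
field, Morel proved that the higher homotopy sheaves are $\A^1$-invariant, and he
predicted the same in degree zero \cite[Conjecture 1.12]{Morel}.

\begin{conjecture}[Morel]
The sheaf $\pio(\mathcal X)$ is always $\A^1$-invariant.
\end{conjecture}

Ayoub \cite{Ayoub} disproved the conjecture for general spaces. Among smooth
varieties, it has been established for non-uniruled projective surfaces
\cite{BHS} and, recently, for affine complex surfaces \cite{CMR}. The main
theorem of Balwe and Sawant \cite[Theorem 1.2]{BS1} asserts it for all smooth
projective birationally ruled surfaces over an algebraically closed field of
characteristic $0$.

The purpose of this paper was to simplify the proof of that theorem. However,
\emph{the theorem is false as stated, so it cannot be proved at full strength}.
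We prove the following corrected form.

\begin{theorem}\label{main}
Let $X$ be a smooth projective birationally ruled surface over an algebraically
closed field $k$. If $X$ is rational, then $\pio(X)$ is a point. Otherwise, let
$\pi\colon X\to C$ be its ruling over a curve of genus $>0$. Then $\pio(X)$ is
$\A^1$-invariant if and only if no fiber of $\pi$ has exactly two irreducible
components.
\end{theorem}

For instance, if $C$ is an elliptic curve, the blowup of $C\times\P^1$ at one
point is a counterexample to Morel's conjecture. We know of no earlier
counterexample which is a smooth variety. The step of \cite{BS1} that fails is
identified in Remark~\ref{gap}.

Let $\sS(X)$ be the sheaf of $\A^1$-chain connected components of $X$, and let
$\sL(X)=\varinjlim_n\sS^n(X)$ be the universal $\A^1$-invariant quotient of $X$
introduced in \cite{BHS}. Theorem~\ref{main} follows from a comparison of these
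sheaves with $\pio(X)$.

\begin{theorem}\label{iterations}
Let $X$ be a smooth projective surface over an algebraically closed field,
birationally ruled by $\pi\colon X\to C$ over a curve of genus $>0$.
\begin{enumerate}[label=$(\alph*)$]
\item The sheaf $\sS^2(X)$ is $\A^1$-invariant. Hence $\sS^n(X)\simeq\sL(X)$ for
all $n\geq2$.
\item The morphism $\sS(X)\to\pio(X)$ is an isomorphism.
\item The morphism $\sS(X)\to\sS^2(X)$ is an isomorphism if and only if no fiber
of $\pi$ has exactly two irreducible components.
\item If $\pi$ is a $\P^1$-bundle, all of these sheaves are isomorphic to $C$.
Otherwise none of them is.
\end{enumerate}
\end{theorem}

This recovers all of \cite[Theorem 1.5]{BS1} except the identification of
$\pio(X)$ with $\sS^2(X)$ in the presence of a fiber with two components, where
that identification is false. Part (c) also corrects \cite[Theorem 2]{BS2},
according to which $\sS(X)\neq\sS^2(X)$ for every non-minimal $X$.

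The article is organized as follows. Section~\ref{sec:prelim} contains a formal
lemma on fibers of maps to $\A^1$-invariant sheaves, which takes the place of the
$n$-ghost homotopies of \cite{BS1}. In Sections~\ref{sec:blowup} and
\ref{sec:ruled} we show that, apart from trivial cases and one exception, two
local sections of $X$ that agree in $\sL(X)$ are joined by a straight line in a
suitable fiber coordinate. This is checked over discrete valuation rings by a
short induction that applies to an arbitrary blowup. No analysis of nodal blowups
or of their \'etale covers is needed. The exception is the node of a fiber with
two components. It is treated in Section~\ref{sec:node}, using an $\A^1$-local
stack of line bundles. Section~\ref{sec:general} assembles the proofs.

Several ideas come from the two papers of Balwe and Sawant. Working over a fixed
map to $C$, the constancy of pulled-back exceptional divisors, and straight-line
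homotopies in special cases all appear in \cite{BS1}. The two congruence
conditions in Theorem~\ref{node} were found in \cite[Proposition 5.3]{BS1} for
$\sS^2$ and in \cite[Proposition 4.10]{BS2} for $\sS$. What is new there is that
$\pio$ obeys the second condition rather than the first. Our stack is suggested by
the relative Picard groups in \cite{SV}, and, like Ayoub's examples, it lives over
an $\A^1$-rigid base. No result of \cite{BS1} or \cite{BS2} is used in the
proofs. Statement numbers for these papers refer to the arXiv versions.

\subsection*{Conventions and notation}
From now on $k$ is algebraically closed, of any characteristic. We write $Sm/T$
for the category of smooth separated $T$-schemes of finite type. Sheaves and
stacks are taken in the Nisnevich topology. An \emph{essentially smooth} scheme is
a noetherian cofiltered limit of smooth $k$-schemes with affine \'etale transition
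maps. Presheaves are extended to such schemes by colimits. The letter $U$ denotes
$\Spec R$, where $R$ is the henselization of a local ring of a smooth $k$-variety,
and $u$ is its closed point. Isomorphisms of sheaves on $Sm/k$ are detected on
these $U$. The coordinate on $\A^1$ is $s$.

Except in the proof of the rational case of Theorem~\ref{main},
$\pi\colon X\to C$ is as in Theorem~\ref{iterations}. By the classification of
surfaces \cite[Chapters 11 and 12]{Badescu}, $X$ arises from a Zariski locally
trivial $\P^1$-bundle over $C$ by successively blowing up closed points. Since
$C$ contains no rational curves, it is an $\A^1$-invariant sheaf.

\section{\texorpdfstring{$\A^1$}{A1}-connected components of sheaves}
\label{sec:prelim}

\subsection{Preliminaries}
Let $T$ be essentially smooth and let $\sF$ be a sheaf of sets on $Sm/T$. It is
\emph{$\A^1$-invariant} if $\sF(V)\to\sF(V\times\A^1)$ is bijective for all $V$.
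An element $h\in\sF(V\times\A^1)$ is a \emph{homotopy} from $h(0)$ to $h(1)$, and
homotopies generate the equivalence relation of \emph{chain homotopy} on $\sF(V)$.
The sheaf $\sS(\sF)$ is the sheafification of the presheaf of chain homotopy
classes. We use three elementary facts.
\begin{enumerate}[label=(S\arabic*)]
\item If $V$ is essentially smooth and henselian local, then $\sS(\sF)(V)$ is
$\sF(V)$ modulo chain homotopy. In particular, $\sS$ commutes with restriction
from $Sm/k$ to $Sm/T$.
\item A morphism from $\sF$ to an $\A^1$-invariant sheaf factors uniquely through
each $\sS^n(\sF)$.
\item If $\sF\to\sS(\sF)$ is an isomorphism, then $\sF$ is $\A^1$-invariant.
Indeed, $h(ss')$ is a homotopy from the constant section $h(0)$ to a given
$h(s)\in\sF(V\times\A^1)$.
\end{enumerate}

We need two facts about $\sH(k)$. The first is that $X\to\pio(X)$ is an
epimorphism \cite[\S2, Corollary 3.22]{MV}, which evidently factors through
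$\sS(X)$. The second is the following standard lemma.

\begin{lemma}\label{stacks}
Let $\sM$ be a stack in groupoids on $Sm/k$ such that $\sM(V)\to\sM(V\times\A^1)$
is an equivalence for all $V$, and let $\xi\in\sM(X)$. If $\alpha,\beta\in X(U)$
agree in $\pio(X)(U)$, then $\alpha^*\xi\simeq\beta^*\xi$.
\end{lemma}

\begin{proof}
Let $B\sM$ be the nerve of a presheaf of groupoids equivalent to $\sM$. The stack
condition is homotopy descent \cite[Theorem 1.1]{Hollander}, so $B\sM$ takes
elementary Nisnevich squares to homotopy cartesian squares. It is therefore
sectionwise weakly equivalent to its simplicially fibrant model
\cite[\S3, Proposition 1.16 and Lemma 1.18]{MV}. By the hypothesis, this model is
$\A^1$-local \cite[\S2, Proposition 3.19]{MV}. Thus $\Hom_{\sH(k)}(V,B\sM)$ is the
set of isomorphism classes of $\sM(V)$. Now $\alpha$ and $\beta$ come from
morphisms $V\to X$ that are equal in $\sH(k)$, for some $V$ in the system defining
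$U$. Compose them with $\xi\colon X\to B\sM$.
\end{proof}

\subsection{Passing to fibers}

\begin{definition}
For sections $\alpha,\beta$ of $\sF$ over the same scheme, we write
$\alpha\approx\beta$ \emph{in $\sF$} if they have the same image in $\sS^n(\sF)$
for some $n$. This relation is preserved by pullback and by morphisms of sheaves.
\end{definition}

\begin{lemma}\label{fibers}
Let $\phi\colon\sF\to\sG$ be a morphism of sheaves on $Sm/T$, with $\sG$
$\A^1$-invariant. Let $\alpha,\beta\in\sF(T)$ satisfy $\alpha\approx\beta$, and put
$g=\phi(\alpha)$. Then $\phi(\beta)=g$, and $\alpha\approx\beta$ in the subsheaf
\[
\sF_g\colon V\mapsto\{h\in\sF(V):\phi(h)=g|_V\}.
\]
\end{lemma}

\begin{proof}
By (S2), $\phi$ factors through each $\sS^n(\sF)$, so $\phi(\beta)=g$. A homotopy
in $\sF$ with one end in $\sF_g$ lies entirely in $\sF_g$, because its image in
$\sG$ is constant. By (S1), $\sS(\sF_g)\to\sS(\sF)_g$ is therefore an isomorphism.
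Iterating, we get $\sS^n(\sF_g)\simeq\sS^n(\sF)_g\subset\sS^n(\sF)$.
\end{proof}

\begin{lemma}\label{divisors}
Let $T$ be connected and essentially smooth, and let $\alpha,\beta\in X(T)$ satisfy
$\alpha\approx\beta$. Then $\pi\alpha=\pi\beta=:\gamma$. Suppose that $\gamma$ is
dominant, and fix a closed point $c\in C$. Let $X_\alpha$ be the sheaf on $Sm/T$ of
morphisms $h\colon V\to X$ such that $\pi h=\gamma|_V$ and
\[
h^*F=(\alpha^*F)|_V\quad\text{as Cartier divisors, for every component $F$ of $X_c$.}
\]
Then $\beta\in X_\alpha(T)$, and $\alpha\approx\beta$ in $X_\alpha$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fibers} to $\pi$. This gives the first assertion and lets us pass
to the sheaf of those $h$ with $\pi h=\gamma|_V$. For such an $h$, the effective
divisor $h^*F$ is defined and is bounded above by $(\gamma^*c)|_V$. The effective
divisors with this bound form a sheaf on $Sm/T$. It is $\A^1$-invariant, since $V$
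is regular and the components of $(\gamma^*c)|_{V\times\A^1}$ are the products with
$\A^1$ of those of $(\gamma^*c)|_V$. Apply Lemma~\ref{fibers} again, to
$h\mapsto(h^*F)_F$.
\end{proof}

\section{Straight-line homotopies on a blowup}\label{sec:blowup}

\subsection{A result over discrete valuation rings}
For an ideal $I\subset A[y]$ and an element $f$ of an $A$-algebra, let $I(f)$ be
the ideal of that algebra generated by the $g(f)$ with $g\in I$.

\begin{notation}
Let $A$ be a discrete valuation ring which is a local ring of a smooth $k$-variety,
with uniformizer $\tau$ and residue field $\kappa$. Let $I\subset A[y]$ be an ideal
containing $\tau^N$ for some $N\geq0$. For $V\in Sm/A$, let $\sY_I(V)$ be the set
of morphisms $f\colon V\to\P^1$ such that, at each point $v$ of the closed fiber
$V_\kappa$, we have $f(v)\neq\infty$ and the ideal $I(f)\subset\sO_{V,v}$ is
principal. Then $\sY_I$ is a sheaf on $Sm/A$, and $\sY_I(\Spec A)=A$.
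\end{notation}

\begin{proposition}\label{dvr}
If $r,r'\in A$ satisfy $r\approx r'$ in $\sY_I$, then
\[
I\bigl(r+s(r'-r)\bigr)=I(r)\,A[s].
\]
\end{proposition}

\begin{proof}
We use induction on $N$. The assertion is trivial if $I$ is the unit ideal, which
covers $N=0$. If $I\subset\tau A[y]$, then $\tau^{-1}I$ contains $\tau^{N-1}$ and
defines the same sheaf, so the induction hypothesis applies.

In the remaining case, the zero set $\Sigma$ of $I$ is a finite nonempty subset of
$\A^1_\kappa$, which we give its reduced structure. Let $f\in\sY_I(V)$, and let
$v\in V_\kappa$ map into $\Sigma$. The ideal $I(f)\subset\sO_{V,v}$ is proper,
principal, and contains a power of the prime element $\tau$. It thus equals
$(\tau^i)$ for some $i\geq1$, and this equality persists near $v$. Hence the
preimage of $\Sigma$ is open as well as closed in the reduced scheme $V_\kappa$.
So restriction to the closed fiber is a morphism from $\sY_I$ to the sheaf
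\[
V\mapsto\Hom_\kappa\bigl(V_\kappa,\ \Sigma\amalg(\A^1_\kappa\setminus\Sigma)\bigr).
\]
This sheaf is $\A^1$-invariant, because over any field a morphism from $\A^1$ to
$\Sigma$ or to $\A^1\setminus\Sigma$ is constant.

By Lemma~\ref{fibers}, $r'=r+\tau d$ with $d\in A$, and $r\approx r'$ in the
subsheaf of those $f$ which agree with $r$ on $V_\kappa$. The substitution
$f=r+\tau f'$ identifies this subsheaf with $\sY_{I'}$, where
$I'=I(r+\tau y)\subset A[y]$. Thus $0\approx d$ in $\sY_{I'}$. The ideal $I'$
contains $\tau^N$, and modulo $\tau$ it is generated by constants. So it is either
the unit ideal or contained in $\tau A[y]$, and both cases were settled in the
first paragraph. We conclude that $I'(sd)=I'(0)A[s]$, which is the assertion.
\end{proof}

\subsection{Application to ruled surfaces}

\begin{notation}\label{contraction}
Fix a closed point $c\in C$, put $\sO=\sO_{C,c}$, and let $t$ be a uniformizer of
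$\sO$. A \emph{contraction} is an $\sO$-morphism $\rho\colon X_\sO\to\P^1_\sO$ which
is a composite of blowups of closed points over $c$. We write $F_\rho\subset X_c$
for the strict transform of the closed fiber of $\P^1_\sO$.
\end{notation}

\begin{proposition}\label{line}
Let $\alpha,\beta\in X(U)$ satisfy $\alpha\approx\beta$. Suppose that $\pi\alpha$ is
dominant and that $\alpha(u)\in X_c\setminus F_\rho$ for some contraction $\rho$.
Then there is a homotopy from $\alpha$ to $\beta$ in $X$.
\end{proposition}

\begin{proof}
The morphism $\rho$ is the blowup of a closed subscheme supported on a finite subset
$\Gamma$ of the closed fiber \cite[Tag 080B]{Stacks}, and it maps
$X_c\setminus F_\rho$ into $\Gamma$. Choose the coordinate $y$ on $\P^1$ to be finite
on $\Gamma$. The center is then given by an ideal $I\subset\sO[y]$ containing a power
of $t$.

The ring $R$ is a filtered colimit of local rings of smooth varieties, and the
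hypotheses descend to one of them. We replace $R$ by that ring. By
Lemma~\ref{divisors}, $\pi\beta=\pi\alpha$ and $\beta(u)\notin F_\rho$. So
$r=\alpha^*y$ and $r'=\beta^*y$ lie in $R$. As $I$ becomes invertible on $X_\sO$, we
have $I(r)=eR$ for some $e\neq0$. Put
\[
J=I\bigl(r+s(r'-r)\bigr)\subset R[s].
\]
It suffices to show that $J=eR[s]$. Indeed, the line $y=r+s(r'-r)$ then lifts to $X$
by the universal property of the blowup. The ends of the lift agree with $\alpha$ and
$\beta$ at the generic point, and hence everywhere.

Let $\mathfrak p\neq0$ be a prime of $R$. Blow up the closed point of
$\Spec R_{\mathfrak p}$, and let $A$ be the local ring at the generic point of the
exceptional divisor. This discrete valuation ring is a local ring of a smooth
variety. It dominates $R_{\mathfrak p}$, and equals $R_{\mathfrak p}$ if
$\mathfrak p$ has height one. We claim that
\begin{equation}\label{valuative}
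JA[s]=eA[s].
\end{equation}
If $t\notin\mathfrak p$, both sides are the unit ideal. Otherwise, apply
Lemma~\ref{divisors} with $T=\Spec A$. Any $h\in X_\alpha(V)$ misses $F_\rho$, so
$\rho h$ maps $V_\kappa$ into $\Gamma$. Hence $h\mapsto h^*y$ is a morphism
$X_\alpha\to\sY_{IA[y]}$. It follows that $r\approx r'$ in $\sY_{IA[y]}$, and
Proposition~\ref{dvr} gives \eqref{valuative}.

Since $R$ is normal, \eqref{valuative} for the primes of height one shows that
$J=eJ'$ for an ideal $J'\subset R[s]$. For any $\mathfrak p\neq0$, \eqref{valuative}
now gives $J'A[s]=A[s]$, so $J'$ has no zero over $\mathfrak p$. It has none over the
generic point either, since it contains a power of $t$. Thus $J'=R[s]$.
\end{proof}

\section{Geometry of the fibers}\label{sec:ruled}

The next two lemmas show that only one situation requires a further argument.

\begin{lemma}\label{trivial}
Let $\alpha,\beta\in X(U)$ satisfy $\pi\alpha=\pi\beta=\gamma$. If $\gamma$ is not
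dominant, or if the fiber of $\pi$ over $\gamma(u)$ is irreducible, then $\alpha$ and
$\beta$ are chain homotopic.
\end{lemma}

\begin{proof}
A morphism $U\to\P^1$ factors through an affine line, so it is chain homotopic to
every constant map. In the first case, $\alpha$ and $\beta$ factor through components
of one closed fiber, which is a connected union of projective lines. In the second
case, they are sections of $X\times_CU\simeq\P^1_U$.
\end{proof}

\begin{lemma}\label{choice}
Suppose that $X_c$ is reducible, and let $P\in X_c$. There is a contraction $\rho$
with $P\notin F_\rho$, unless $X_c$ has exactly two components and $P$ is their
common point.
\end{lemma}

\begin{proof}
Start with any contraction. After its first blowup, the closed fiber consists of two
$(-1)$-curves $F$ and $G$, and contracting either of them yields $\P^1_\sO$. So the
strict transforms of $F$ and $G$ in $X$ are both of the form $F_\rho$. We are done
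unless $P$ lies on both, in which case the point $F\cap G$ is never blown up.

If $X_c$ has a third component, the next center therefore lies on only one of the two
curves, say $G$. Blowing it up gives a chain $F,G,G'$ with self-intersections
$-1,-2,-1$. Contracting $F$ and then $G$ yields $\P^1_\sO$ again. So the strict
transform of $G'$ is of the form $F_\rho$. It is disjoint from that of $F$, and hence
misses $P$.
\end{proof}

\section{The special case of a fiber with two components}\label{sec:node}

In this section $X_c=F\cup G$ has two components, meeting at a point $o$. Then $X_\sO$
is the blowup of $\P^1_\sO$ at one point, so
\[
X_\sO\simeq\{x_1y_1=t\,x_0y_0\}\subset\P^1\times\P^1\times\Spec\sO .
\]
Put $x=x_1/x_0$ and $y=y_1/y_0$. In the affine chart $xy=t$, the curves $F$ and $G$
have equations $x=0$ and $y=0$ respectively.

Fix $\alpha\in X(U)$ with $\alpha(u)=o$ and $\pi\alpha$ dominant. Then $a=\alpha^*x$
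and $b=\alpha^*y$ are nonzero nonunits of $R$ with $ab=t$. For a unit $\mu$ on a
$U$-scheme $V$, let $\alpha_\mu\colon V\to X$ be the morphism over $\pi\alpha$ given by
\[
(x,y)=(\mu^{-1}a,\ \mu b).
\]

\begin{theorem}\label{node}
With this notation, the following hold.
\begin{enumerate}[label=$(\alph*)$]
\item If $\beta\in X(U)$ and $\beta\approx\alpha$, then $\beta=\alpha_\lambda$ with
$\lambda\in1+\sqrt{(a,b)}$.
\item If $\lambda\in1+\sqrt{(a,b)}$, then $\alpha$ and $\alpha_\lambda$ agree in
$\sS^2(X)(U)$.
\item If $\lambda\in1+\sqrt{(a)}+\sqrt{(b)}$, then $\alpha$ and $\alpha_\lambda$ agree
in $\sS(X)(U)$.
\item If $\lambda\in R^\times$, and $\alpha$ and $\alpha_\lambda$ agree in
$\pio(X)(U)$, then $\lambda\in1+\sqrt{(a)}+\sqrt{(b)}$.
\end{enumerate}
\end{theorem}

\subsection{Homotopies at the node}

\begin{proof}[Proof of Theorem~\ref{node}$(a)$--$(c)$]
For (a), Lemma~\ref{divisors} shows that $\beta^*F$ and $\beta^*G$ are the divisors of
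$a$ and $b$. Hence $\beta(u)=o$, and $\beta=\alpha_\lambda$ for a unit $\lambda$. Let
$w\in U$ be a common zero of $a$ and $b$. Every $h\in X_\alpha(V)$ maps the fiber
$V_w$ to $o$, and $h^*y/b$ is a unit near $V_w$. Restricting this unit gives a
morphism from $X_\alpha$ to the $\A^1$-invariant sheaf
$V\mapsto\Gamma(V_w,\mathbb G_m)$ on $Sm/U$. Since $\alpha\approx\beta$ in $X_\alpha$,
we get $\lambda(w)=1$. This proves (a).

Next, let $V=\Spec B$ be a $U$-scheme and let $\mu\in B^\times$. We claim:
\begin{equation}\label{elementary}
\text{if $\mu-1\in\sqrt{aB}$ or $\mu-1\in\sqrt{bB}$, then $\alpha|_V$ is homotopic to
$\alpha_\mu$.}
\end{equation}
In the first case, $z=1+s(\mu-1)$ and $a$ generate the unit ideal of $B[s]$. So
$[x_0:x_1]=[z:a]$, $[y_0:y_1]=[1:bz]$ is the required homotopy. The second case follows
by exchanging $x$ with $y$ and $\mu$ with $\mu^{-1}$.

For (c), write $\lambda=1+a'+b'$ with $a'\in\sqrt{(a)}$ and $b'\in\sqrt{(b)}$. Then
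$\lambda=(1+a')\bigl(1+b'/(1+a')\bigr)$. Apply \eqref{elementary} first to $\alpha$ and
then to $\alpha_{1+a'}$.

For (b), put $z=1+s(\lambda-1)$. By the hypothesis, the open sets
\[
V_1=\{z\neq0\},\qquad V_2=\{a\neq0\}\cup\{b\neq0\}
\]
cover $\A^1_U$. Their intersection is covered by the affine schemes $\{az\neq0\}$ and
$\{bz\neq0\}$. On each of these, $a$ or $b$ is a unit, so $\alpha_z$ is homotopic to
$\alpha$ by \eqref{elementary}. Hence $\alpha_z\in X(V_1)$ and $\alpha|_{V_2}$ glue to a
section of $\sS(X)$ over $\A^1_U$. The sections $s=0$ and $s=1$ lie in $V_1$, so this
is a homotopy from $\alpha$ to $\alpha_\lambda$ in $\sS(X)$.
\end{proof}

\subsection{A stack of line bundles}

For $V\in Sm/k$ and $\gamma\colon V\to C$, let $V^\gamma$ be the union of those
connected components of $V$ on which $\gamma$ is not the constant map to $c$. Then
$\gamma^*c$ is an effective Cartier divisor on $V^\gamma$.

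\begin{definition}
Let $\sM(V)$ be the groupoid of tuples $(\gamma,D,E,L,\varphi,\psi)$, where
\begin{itemize}
\item $\gamma\colon V\to C$ is a morphism;
\item $D$ and $E$ are effective Cartier divisors on $V^\gamma$ with $D+E=\gamma^*c$;
\item $L$ is a line bundle on $V^\gamma$;
\item $\varphi$ and $\psi$ are nowhere vanishing sections of the line bundles
$L|_{E_\red}$ and $L(-E)|_{D_\red}$ respectively.
\end{itemize}
There are morphisms only between tuples with the same $(\gamma,D,E)$. They are the
isomorphisms of line bundles that respect $\varphi$ and $\psi$.
\end{definition}

A morphism $f\colon W\to V$ maps $W^{\gamma f}$ into $V^\gamma$, and maps no component
of $W^{\gamma f}$ into the support of $\gamma^*c$. So the divisors $f^*D$ and $f^*E$ are
defined on $W^{\gamma f}$, and their reductions map to $D_\red$ and $E_\red$. All the
data therefore pull back, and $\sM$ is a category fibered in groupoids over $Sm/k$.

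\begin{lemma}\label{Mlocal}
$\sM$ is a stack, and $\sM(V)\to\sM(V\times\A^1)$ is an equivalence for all
$V\in Sm/k$.
\end{lemma}

\begin{proof}
The formation of $V^\gamma$, $D_\red$ and $E_\red$ commutes with \'etale base change.
Morphisms to $C$, effective divisors, line bundles and their sections all satisfy
\'etale descent. Hence $\sM$ is a stack.

If $Y$ is reduced, every unit on $Y\times\A^1$ comes from $Y$. The same then holds for
nowhere vanishing sections of a line bundle pulled back from $Y$. Taking $Y=V^\gamma$
shows that the functor is fully faithful.

Now consider an object over $V\times\A^1$. The morphism $\gamma$ comes from $V$ because
$C$ is $\A^1$-invariant. So do $D$ and $E$, since they are bounded by $\gamma^*c$. So
does $L$, up to isomorphism, since $V^\gamma$ is regular. Finally, so do $\varphi$ and
$\psi$, by the previous paragraph with $Y=E_\red$ and $Y=D_\red$.
\end{proof}

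\begin{proof}[Proof of Theorem~\ref{node}$(d)$]
Given an object of $\sM$, let $Z=D_\red\cap E_\red$ be the scheme-theoretic
intersection, which need not be reduced. Both $\varphi$ and $\psi$ restrict to $Z$, and
their ratio is a generator
\[
\theta=\psi/\varphi\quad\text{of the line bundle}\quad\sO_{V^\gamma}(-E)|_Z .
\]
The bundle $L$ cancels in this ratio, so isomorphic objects have the same $\theta$. The
formation of $\theta$ is compatible with pullback.

Let $L$ be the line bundle on $X$ associated with the closure of the section
$y=\infty$. It has degree $1$ on $F$ and degree $0$ on $G$. Thus $L|_G$ and $L(-G)|_F$
have degree $0$, and are trivial. Choosing trivializations gives an object
\[
\xi=(\pi,F,G,L,\varphi,\psi)\in\sM(X).
\]
For this object, $Z$ is the reduced point $o$. Since $y$ generates $\sO_X(-G)$ near $o$,
we have $\theta=\varepsilon y|_o$ for some $\varepsilon\in k^\times$.

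Put $\mathfrak a=\sqrt{(a)}+\sqrt{(b)}$. For the object $\alpha_\lambda^*\xi$, the
divisors $D$ and $E$ are those of $a$ and $b$, so $Z=\Spec R/\mathfrak a$. Its invariant
is
\[
\theta=\varepsilon\lambda b\ \in\ bR/b\mathfrak a,
\]
and $bR/b\mathfrak a$ is free over $R/\mathfrak a$ with basis $b$. If $\alpha=\alpha_1$
and $\alpha_\lambda$ agree in $\pio(X)(U)$, then
$\alpha_1^*\xi\simeq\alpha_\lambda^*\xi$ by Lemmas~\ref{stacks} and \ref{Mlocal}.
Comparing invariants gives $\lambda\equiv1\pmod{\mathfrak a}$.
\end{proof}

The two ideals in Theorem~\ref{node} differ when $a=0$ and $b=0$ are tangent curves.

\begin{example}\label{tacnode}
Let $R$ be the henselization of $k[p,q]$ at the origin. The functions $x,y$ are \'etale
coordinates at $o$, so $\sO^h_{X,o}$ is the henselization of $k[x,y]$ at the origin.
There is thus a morphism $\alpha\colon U\to X$ with $\alpha(u)=o$ and
\[
a=q,\qquad b=q-p^2 .
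\]
Since $ab\neq0$, the morphism $\pi\alpha$ is dominant. We have
\[
\sqrt{(a,b)}=(p,q),\qquad\sqrt{(a)}+\sqrt{(b)}=(p^2,q).
\]
By Theorem~\ref{node}(b) and (d), the sections $\alpha$ and $\alpha_{1+p}$ agree in
$\sS^2(X)(U)$ but not in $\pio(X)(U)$. By (S2), $\pio(X)$ is not $\A^1$-invariant. This
conclusion does not depend on Propositions~\ref{dvr} and \ref{line} or on
Section~\ref{sec:ruled}.
\end{example}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{iterations}]
Let $\alpha,\beta\in X(U)$ satisfy $\alpha\approx\beta$. Then $\pi\alpha=\pi\beta$. By
Lemma~\ref{trivial}, Lemma~\ref{choice} and Proposition~\ref{line}, at least one of the
following holds:
\begin{enumerate}[label=(\Roman*)]
\item $\alpha$ and $\beta$ are chain homotopic;
\item $\pi\alpha$ is dominant, and $\alpha(u)$ is the node of a fiber with exactly two
components.
\end{enumerate}

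(a) In both cases $\alpha$ and $\beta$ agree in $\sS^2(X)(U)$; in case (II) this is
Theorem~\ref{node}(a) and (b). Since $X(U)\to\sS^n(X)(U)$ is surjective for all $n$, the
morphism $\sS^2(X)\to\sS^3(X)$ is an isomorphism. Now use (S3).

(b) The morphism is an epimorphism. Suppose that $\alpha,\beta\in X(U)$ agree in
$\pio(X)(U)$. By (a), Lemma~\ref{stacks} applies to the sheaf of sets $\sS^2(X)$, and
shows that $\alpha\approx\beta$. In case (I), the two sections agree in $\sS(X)(U)$. In
case (II) they do so by parts (a), (d) and (c) of Theorem~\ref{node}, in that order.

(c) If no fiber has exactly two components, case (II) does not occur, so
$\sS(X)\to\sS^2(X)$ is an isomorphism. Otherwise it is not injective, by
Example~\ref{tacnode}.

(d) If $\pi$ is a $\P^1$-bundle, then $X(U)\to C(U)$ is surjective, so $\sS(X)\simeq C$
by Lemma~\ref{trivial}. The other sheaves are then isomorphic to $C$ by (a)--(c).
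Otherwise some fiber $X_c$ is reducible, and the proof of Lemma~\ref{choice} gives two
distinct components of the form $F_\rho$. Choose a section $\Spec\sO\to X$ through a
general point of each. By Lemma~\ref{divisors}, these two sections remain distinct in
every $\sS^n(X)$. They become homotopic over the generic point of $C$. So for each of
our sheaves, restriction from $\Spec\sO$ to its generic point fails to be injective. For
the separated scheme $C$ it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For rational $X$ we recall the argument of Asok and Morel \cite{AM}. The surface is an
iterated point blowup of $\P^2$ or of a Hirzebruch surface. These are covered by open
copies of $\A^2$, and a point blowup preserves this property. Any morphism $U\to X$
factors through one such chart, so it is homotopic to each constant map into that chart.
Any two charts meet. Hence $\sS(X)$ is a point, and so is its quotient $\pio(X)$.

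Now let $C$ have positive genus. If no fiber has exactly two components, then
$\pio(X)\simeq\sS(X)\simeq\sS^2(X)$ is $\A^1$-invariant by Theorem~\ref{iterations}. If
some fiber does, Example~\ref{tacnode} shows that $\pio(X)$ is not $\A^1$-invariant.
\end{proof}

\begin{remark}\label{gap}
The passage from $\sS^2(X)$ to $\pio(X)$ in \cite{BS1} rests on Claim~2 in the proof of
its Proposition~5.3. In our notation, with $z=1+s(\lambda-1)$, that argument covers
$\A^1_U$ by the complement $V_1$ of $\{a=z=0\}$ and by $V_2=\{b\neq0\}$. To apply
\cite[Lemma 2.6]{BS1}, one needs a chain homotopy on the whole of $V_1\cap V_2$. The
homotopy proposed there is the map to $\P^1$ given by $z^{-1}(1-s')+s'$. For
$\lambda\neq1$, however, $z$ is not invertible on $V_1\cap V_2$, and this map is
indeterminate along $z=0$, $s'=1$. Homotopies do exist locally on the intersection, which
is enough for equality in $\sS^2(X)$. Theorem~\ref{node}(d) shows that no other choice
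can give equality in $\pio(X)$ in general.
\end{remark}

\end{document}
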